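\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theo+}{Theorem}[section]
\newtheorem{coro+}[theo+]{Corollary}
\newtheorem{lemm+}[theo+]{Lemma}
\newtheorem*{main+}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ques+}{Question}
\newtheorem{rema+}[theo+]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\BB{\mathbb B}
\newcommand\tX{\widetilde X}
\newcommand\tO{\widetilde\Omega}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\begin{document}

\title[Ramadanov conjecture]{Ramadanov conjecture and line bundles
over tubes of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Bergman kernels with coefficients in Hermitian line bundles
over Grauert tubes of compact complex hyperbolic manifolds and of
compact real hyperbolic three-manifolds, and over Hartogs domains on
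these tubes. The kernels have no logarithmic term, the domains are
Stein, and their boundaries are nowhere spherical. Hence the Ramadanov
conjecture with coefficients fails for Stein domains in every dimension
$N\ge3$. It fails for bounded domains in $\CC^N$ with a positive
real-analytic weight, and in Stein manifolds it fails for weights
arbitrarily close to~$1$. The unweighted conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega=\{R>0\}$ be a relatively compact strictly pseudoconvex
domain with smooth boundary in a complex manifold of dimension $N$. By
\cite{Fef} and \cite{BdMS}, its Bergman kernel has on the diagonal the
form
\begin{equation}\label{1.1}
K=A\,R^{-N-1}+B\log R,
\end{equation}
with $A$ and $B$ smooth up to the boundary. The kernel is said to have
no log term if $B$ vanishes to infinite order on $\partial\Omega$. This
is the case when $\partial\Omega$ is spherical, that is, locally CR
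equivalent to the sphere. The conjecture of Ramadanov \cite{Ram}, in
its current form, predicts the converse.

\begin{ques+}\label{Q1}
Let $\Omega$ be a domain as above in $\CC^N$, or in a Stein manifold,
whose Bergman kernel has no log term. Must $\partial\Omega$ be
spherical?
\end{ques+}

For $N=2$ the answer is yes \cite{Gra}. Engli\v s and Zhang \cite{EZ}
showed that the ambient manifold cannot be arbitrary: disc bundles over
Grassmannians of higher rank have no log term and are nowhere
spherical. Their construction has been extended to homogeneous and
locally homogeneous bases; see \cite{ALZ}, \cite{LMZ}, \cite{EXX2} and
the references there. An example over the blow-up of projective space
is given in \cite{LS}. The examples over symmetric spaces are locally
rigid \cite{LT}, \cite{LPZ}, \cite{LS}. None of these disc bundles is
Stein, since each contains its zero section, and it was already noted in
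\cite{EZ} that no Stein example was known. The Stein space and the
domain in $\CC^3$ constructed in \cite{EXX1} have singularities, in the
interior and on the boundary respectively.

The expansion (\ref{1.1}) is also available for Bergman kernels defined
by an arbitrary smooth positive volume element, as in \cite{Hir}, and
for kernels with coefficients in a Hermitian holomorphic line bundle. So
one may ask whether the Stein property restores the conjecture in this
generality.

\begin{ques+}\label{Q2}
Let $\Omega$ be as in Question~\ref{Q1}, and let $E$ be a Hermitian
holomorphic line bundle near $\overline\Omega$. Suppose that the Bergman
kernel of $E$-valued $(N,0)$-forms has no log term. Must
$\partial\Omega$ be spherical?
\end{ques+}

Question~\ref{Q1} is the case where $E$ is trivial with constant metric.
If $E$ is trivial with metric $h$, the kernel is the Bergman kernel with
weight $h$. We show that the answer to Question~\ref{Q2} is negative.

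\begin{main+}
In each of the following situations there is a strictly pseudoconvex
domain of dimension $N$, with compact, real-analytic and nowhere
spherical boundary, whose Bergman kernel with coefficients in $E$ has no
log term.
\begin{enumerate}
\item[(a)] $N\ge2n\ge4$, the domain lies in a Stein manifold and has the
homotopy type of a prescribed compact ball quotient
$\Gamma\backslash\BB^n$, where $\Gamma\subset SU(n,1)$ is torsion free,
and $E$ is a semipositive line bundle.
\item[(b)] $N\ge3$, the domain lies in a Stein manifold, and $E$ is
trivial with a real-analytic weight $h$ such that
$1-\varepsilon\le h\le1$, where $\varepsilon>0$ is prescribed.
\item[(c)] $N\ge3$, the domain is bounded in $\CC^N$, and $E$ is trivial
with a weight that is positive and real-analytic on the closure.
\end{enumerate}
\end{main+}

The kernels are found explicitly in Theorem~\ref{3.2}. Where the earlier
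examples are built around a compact complex submanifold, ours are built
around a compact totally real one. The reproducing property then needs
to be checked at a single point, where it reduces to the mean value
property of a disc or of a two-dimensional ball.

The result falls short of an answer to Question~\ref{Q1}, because our
bundles $E$ are never flat. It does show that a proof of the Stein case
of that conjecture would have to distinguish the weight $1$ from weights
uniformly close to it.

\section{Hyperbolic spaces and their tubes}
We describe two cases with a common notation. In each of them a simple
Lie group $G$ acts on a complex manifold $\tX$ of dimension $\nu$. The
symmetric space $H=G\cdot o$ of $G$ lies in $\tX$ as a maximal totally
real submanifold, and there is an equivariant projection
$\pi:\tX\to H$. For $p,q\in\tX$ we write $d(p,q)$ for the distance
between $\pi p$ and $\pi q$ in $H$. Throughout, $z\cdot w=\sum z_jw_j$,
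and $dm$ is Lebesgue measure. For Grauert tubes in general see
\cite{GS}, \cite{LSz}, and for those over locally symmetric spaces see
\cite{KM}.

\subsection*{The complex case}
Let $n\ge2$ and $\nu=2n$. The group $G=SU(n,1)$ acts on $\BB^n$ by
fractional linear maps. If $j_0(g,z)$ is the denominator of $gz$, then
\begin{equation}\label{2.1}
1-gz\cdot\overline{gw}=\frac{1-z\cdot\bar w}
{j_0(g,z)\overline{j_0(g,w)}},\qquad \det g'(z)=j_0(g,z)^{-n-1}.
\end{equation}
We normalize the invariant distance on $\BB^n$ by
$$
\cosh^2d(z,w)=\frac{|1-z\cdot\bar w|^2}{(1-|z|^2)(1-|w|^2)}.
$$
Let $G$ act on $\tX=\BB^n\times\BB^n$ by $g(z,\xi)=(gz,\bar g\xi)$. Put
$o=(0,0)$, so that $H=\{(z,\bar z)\}$, and $\pi(z,\xi)=(z,\bar z)$. For
$p=(z,\xi)$ and $q=(w,\eta)$ set
\begin{gather*}
u(p,q)=\frac{(1-z\cdot\bar w)(1-\xi\cdot\bar\eta)}
{(1-z\cdot\xi)(1-\bar w\cdot\bar\eta)},\\
\rho(p,q)=2u(p,q)-1,\qquad
\varphi(p,q)=\Big(\frac{u(p,q)}{1-z\cdot\bar w}\Big)^{n-1}.
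\end{gather*}
By (\ref{2.1}), the function $u$ and the measure
$d\mu=|1-z\cdot\xi|^{-2n-2}dm$ are invariant. Moreover
$u(p,p)=\cosh^{-2}d(z,\bar\xi)$, and
\begin{equation}\label{2.2}
|u(p,q)|=\sqrt{u(p,p)u(q,q)}\,\cosh d(z,w)\,\cosh d(\bar\xi,\bar\eta).
\end{equation}
The function $\Phi(p)=-\log u(p,p)$ differs from
$-\log(1-|z|^2)-\log(1-|\xi|^2)$ by a pluriharmonic function, so it is
strictly plurisubharmonic. We put
$$
\tO=\{u(p,p)>\tfrac12\},\qquad h(p)=(1-|z|^2)^{n-1},\qquad
j(g,p)=j_0(g,z)^{n-1}.
$$

\subsection*{The real case}
Let $\nu=3$ and $G=SO_0(3,1)$. For $x=(x_0,x')$ and $y=(y_0,y')$ in
$\CC^4$ put $[x,y]=x_0y_0-x'\cdot y'$. Let $H\subset\RR^4$ be the sheet
of $[a,a]=1$ through $o=(1,0,0,0)$. Let $\tX$ be the set of points
$$
x=a\cos\tau+ib\sin\tau,\qquad 0\le\tau<\pi/4,
$$
where $a\in H$, $b\in\RR^4$, $[a,b]=0$ and $[b,b]=-1$, and put
$\pi x=a$. This is the open subset of the quadric $[x,x]=1$ on which
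$[x,\bar x]>0$ and $\re x_0>0$. The measure
$d\mu=|x_0|^{-2}dm(x')$ is invariant. The map $z=x'/x_0$ identifies
$\tX$ with $\BB^3$, and for $t=2\tau$ we have
$$
\cos t=[x,\bar x]=\frac{1-|z|^2}{|1-z\cdot z|}.
$$
Hence $\Phi=-\log\cos t$ is strictly plurisubharmonic.

Let $y=a'\cos\tau'+ib'\sin\tau'$ be a second point, and put
$T=\tau+\tau'$ and $d=d(x,y)$. Then $[a,a']=\cosh d$ and
$|[b,b']|\le\cosh d$, while $|[a,b']|$ and $|[a',b]|$ are at most
$\sinh d$. Therefore
\begin{equation}\label{2.3}
\re[x,\bar y]\ge\cos T\cosh d,\qquad |\im[x,\bar y]|\le\sin T\sinh d.
\end{equation}
Thus $[x,\bar y]$ lies on or to the right of the hyperbola
$\cosh(\RR+iT)$, and we can write
$$
[x,\bar y]=\cosh\theta,\qquad |\im\theta|\le T<\pi/2,
$$
with $\theta$ unique up to sign. Fix $0<c<1$ and define
$$
\rho(x,y)=\cosh\frac\theta c,\qquad
\varphi(x,y)=\frac{c\sinh(\theta/c)}{\sinh\theta}.
$$
These functions are even in $\theta$, hence sesqui-holomorphic in
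$(x,y)$. On the diagonal $\theta=\pm it$. We put
$$
\tO=\{t<c\pi/2\},\qquad h(x)=\frac{c\sin(t/c)}{\sin t},\qquad j(g,x)=1.
$$
Since the sine is increasing and concave on $[0,\pi/2]$,
\begin{equation}\label{2.4}
c\le h\le1\quad\text{on the closure of }\tO.
\end{equation}

\subsection*{The quotients}
In both cases $\rho$ is invariant, and
\begin{equation}\label{2.5}
\varphi(gp,gq)=j(g,p)\overline{j(g,q)}\,\varphi(p,q),\qquad
h(gp)=|j(g,p)|^{-2}h(p).
\end{equation}
We write $\rho(p)=\rho(p,p)$ and
$\|\varphi(p,q)\|=|\varphi(p,q)|\sqrt{h(p)h(q)}$.

Let $\Gamma\subset G$ be a torsion-free cocompact lattice. Such lattices
exist by \cite{Bor}. Put
$$
M=\Gamma\backslash H,\qquad X=\Gamma\backslash\tX,\qquad
\Omega=\Gamma\backslash\tO .
$$
Then $\Phi$ is a strictly plurisubharmonic exhaustion of $X$ without
critical points outside $M$. So $X$ is Stein, and the sublevel set
$\Omega$ is strictly pseudoconvex and retracts onto $M$. Near
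$\overline\Omega$, the function $\rho$ is a real-analytic defining
function for $\Omega$.

Let $E$ be the line bundle whose sections are the functions with
$f(\gamma p)=j(\gamma,p)f(p)$ for $\gamma\in\Gamma$, with squared norm
$|f|^2h$ near $\overline\Omega$. In the real case $E$ is trivial. In the
complex case it is semipositive, being pulled back from a positive
bundle on $\Gamma\backslash\BB^n$. In both cases $d\mu$ is the squared
modulus of an invariant holomorphic volume form. We may therefore
identify $E$-valued forms of top degree with sections of $E$, integrated
against $d\mu$.

For $m\ge0$ let $N=\nu+m$ and
$$
\Omega_m=\{(p,v)\in\Omega\times\CC^m:\ R(p,v)=\rho(p)-|v|^2>0\},
$$
so that $\Omega_0=\Omega$. This is a relatively compact domain with
real-analytic boundary in the Stein manifold $X\times\CC^m$, and it
retracts onto $M$. The pull-back of $E$ is again denoted by $E$.

\begin{lemm+}\label{L1}
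The domain $\Omega_m$ is strictly pseudoconvex.
\end{lemm+}

\begin{proof}
On $\Omega$ we have $-\log\rho=\chi(\Phi)$, where $\chi'$ equals
$2/(2-e^\Phi)$ in the complex case and $\tan(t/c)/(c\tan t)$ in the real
case. Both expressions are positive and nondecreasing; for the second,
this follows from $c\sin(2t/c)\le\sin2t$. Hence $-\log\rho$ is strictly
plurisubharmonic. At a boundary point with $v\ne0$, the Levi form of
$\log|v|^2-\log\rho$ is thus semipositive and vanishes only on the
multiples of $(0,v)$, a vector which is not complex tangent. At a
boundary point with $v=0$ the complex tangent space is
$T^{1,0}\partial\Omega\oplus\CC^m$, and the Levi form of $|v|^2-\rho$ is
positive on it.
\end{proof}

Let $\kappa=2n$ in the complex case and $\kappa=2$ in the real case. A
ball of radius $r$ in $H$ has volume $O(e^{\kappa r})$. Since $M$ is a
compact manifold, it follows that, uniformly in $p$ and $q$,
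\begin{equation}\label{2.6}
\#\{\gamma\in\Gamma: d(\gamma p,q)\le r\}\le Ce^{\kappa r}.
\end{equation}

\begin{lemm+}\label{L2}
\textup{(i)} For $p,q$ in the closure of $\tO$ we have
$|\rho(p,q)|^2\ge\rho(p)\rho(q)$. Equality can hold only if $d(p,q)=0$
and $\rho(p)=\rho(q)$.

\textup{(ii)} There are an invariant neighborhood $U$ of the closure of
$\tO$ and a constant $C$ such that, for $p,q\in U$ with $d=d(p,q)\ge C$,
$$
|\rho(p,q)|\ge C^{-1}e^{d},\qquad
\|\varphi(p,q)\|\,|\rho(p,q)|^{-\nu-1}\le Ce^{-(\kappa+1)d}.
$$
\end{lemm+}

\begin{proof}
In the complex case put $\alpha=u(p,p)$ and $\beta=u(q,q)$. If
$\alpha,\beta\ge\frac12$, then (\ref{2.2}) gives
$|\rho(p,q)|\ge2\sqrt{\alpha\beta}-1\ge0$, and the first inequality is
strict if $d>0$. Since
$$
(2\sqrt{\alpha\beta}-1)^2-(2\alpha-1)(2\beta-1)
=2(\sqrt\alpha-\sqrt\beta)^2,
$$
we obtain (i). For (ii) take $U=\{u(p,p)>\frac14\}$. There
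$d(z,\bar\xi)$ is bounded, so (\ref{2.2}) and the triangle inequality
give $|u(p,q)|\ge C^{-1}e^{2d}$. For large $d$ we have $|\rho|\ge|u|$.
Also $\|\varphi\|=(|u|/\cosh d)^{n-1}$. Hence
$\|\varphi\|\,|\rho|^{-2n-1}\le|u|^{-n-2}$, which proves (ii).

In the real case, on the closure of $\tO$ we have
$|\im\theta|\le T\le c\pi/2$. Hence
$$
|\rho(x,y)|^2=\sinh^2\frac{\re\theta}c+\cos^2\frac{\im\theta}c
\ge\cos^2\frac Tc=\rho(x)\rho(y)+\sin^2\frac{\tau-\tau'}c .
$$
Equality in (i) requires $\tau=\tau'$ and $\theta=\pm iT$, and then
$d=0$ by (\ref{2.3}). For (ii) take $U=\{t<t_0\}$ with $t_0$ slightly
larger than $c\pi/2$. On $U$ the number $\cos T$ is bounded away from
zero, and
$\cosh\re\theta\ge|\cosh\theta|\ge\cos T\cosh d$. Thus
$\ell=|\re\theta|\ge d-C$. Now (ii) follows from
$|\rho|\ge\sinh(\ell/c)$ and $|\varphi|\le\cosh(\ell/c)/\sinh\ell$.
\end{proof}

\section{Bergman kernels for the tubes}
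For an integer $s\ge0$ define
$$
K_s(p,q)=C_0\,\frac{(s+\nu)!}{s!}\,
\frac{\varphi(p,q)}{\rho(p,q)^{s+\nu+1}},\qquad p,q\in\tO,
$$
where $C_0=(2/\pi)^{2n}$ in the complex case and $C_0=(\pi c^2)^{-3}$ in
the real case. The following identity is the main step.

\begin{lemm+}\label{3.1}
If $f$ is holomorphic on $\tO$ and $q\in H$, then
\begin{equation}\label{MV}
\int_{\tO}f(p)\,\overline{K_s(p,q)}\,h(p)\rho(p)^s\,d\mu(p)=f(q),
\end{equation}
provided that the integral converges absolutely.
\end{lemm+}

\begin{proof}
By (\ref{2.5}), replacing $f$ by $j(g,\cdot)^{-1}f\circ g$ reduces the
assertion to the case $q=o$. Write the integral as
$C_0\frac{(s+\nu)!}{s!}I$. All applications of Fubini's theorem below
are justified by absolute convergence.

\emph{The complex case.} Put $\lambda=z\cdot\xi$ and
$$
r=|1-\lambda|^2\rho(p)=2(1-|z|^2)(1-|\xi|^2)-|1-\lambda|^2 .
$$
We have $\rho(p,o)=(1+\lambda)/(1-\lambda)$ and
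$\varphi(p,o)=(1-\lambda)^{1-n}$. With $F=(1-\lambda)^{-s-n-1}f$, this
gives
$$
I=\int_{\tO}F\,\frac{1-\bar\lambda}{(1+\bar\lambda)^{s+2n+1}}\,
(1-|z|^2)^{n-1}r^s\,dm .
$$
Every factor except $F$ is invariant under
$(z,\xi)\mapsto(kz,\bar k\xi)$ for $k\in U(n)$. After averaging, we may
assume that $F$ is invariant too. Polar coordinates then allow us to
take $z=(z_1,0,\dots,0)$ and to replace $dm(z)$ by
$\frac{\pi^{n-1}}{(n-1)!}|z_1|^{2n-2}dm(z_1)$. Write $\xi=(\xi_1,\xi')$.
Then $\lambda=z_1\xi_1$ and
$$
r=r_1-2(1-|z_1|^2)|\xi'|^2,\qquad
r_1=|1+\lambda|^2-2|z_1|^2-2|\xi_1|^2 .
$$
For fixed $(z_1,\xi_1)$, the variable $\xi'$ ranges over a ball centered
at the origin of $\CC^{n-1}$. Let $F_1$ be the restriction of $F$ to
$\xi'=0$. The mean value property gives
$$
\int_{r>0}F\,r^s\,dm(\xi')=\frac{\pi^{n-1}s!}{(s+n-1)!}\,
\frac{F_1\,r_1^{s+n-1}}{2^{n-1}(1-|z_1|^2)^{n-1}} .
$$
The last factor in the denominator cancels $h$, which explains our
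choice of $E$. Thus
$$
I=\frac{\pi^{2n-2}s!}{2^{n-1}(n-1)!\,(s+n-1)!}\int_D
F_1\,\frac{1-\bar\lambda}{(1+\bar\lambda)^{s+2n+1}}\,
|z_1|^{2n-2}r_1^{s+n-1}\,dm,
$$
where $D$ is the part of the bidisc on which $r_1>0$.

Now set
$$
(a,b)=\frac{\sqrt2}{1+\lambda}\,(z_1,\xi_1),\qquad\text{so that}\quad
r_1=|1+\lambda|^2(1-|a|^2-|b|^2).
$$
This maps $D$ biholomorphically onto $\BB^2$. Indeed, if
$(a,b)\in\BB^2$ then $|ab|<\frac12$, so the equation
$ab=2\lambda/(1+\lambda)^2$ has exactly one solution $\lambda$ in the
unit disc. It determines a point $(z_1,\xi_1)$ with $z_1\xi_1=\lambda$
and $r_1>0$. The inequality $r_1>0$ implies
$(1-|z_1|^2)(1-|\xi_1|^2)>0$, and since $|\lambda|<1$ the point lies in
the bidisc.

The complex Jacobian of this map is $2(1-\lambda)(1+\lambda)^{-3}$.
After the change of variables, the powers of $|1+\lambda|$ add up to
$$
(2n-2)+2(s+n-1)+6=2(s+2n+1).
$$
So all the antiholomorphic factors cancel, and the integral over $D$
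becomes
$$
2^{-n-1}\int_{\BB^2}F_1\,\frac{(1+\lambda)^{s+2n+1}}{1-\lambda}\;
|a|^{2n-2}(1-|a|^2-|b|^2)^{s+n-1}\,dm(a,b).
$$
This is the integral of a holomorphic function against a circularly
symmetric weight. It therefore equals
$$
2^{-n-1}\,\frac{\pi^2(n-1)!\,(s+n-1)!}{(s+2n)!}\,f(o).
$$
Hence $I=(\pi/2)^{2n}\frac{s!}{(s+2n)!}f(o)$, as required.

\emph{The real case.} Write $x=(\cosh\theta,\omega\sinh\theta)$, where
$\omega$ lies on the complex sphere
$\Sigma=\{\omega\in\CC^3:\omega\cdot\omega=1\}$. Outside a null set this
parametrization is two-to-one, and
$d\mu=|\sinh\theta|^4dm(\theta)\,d\mu_\Sigma$, where
$d\mu_\Sigma=|\omega_3|^{-2}dm(\omega_1,\omega_2)$. In the coordinates
$\omega=k(\cosh\sigma,i\sinh\sigma,0)$, with $k\in SO(3)$ and
$\sigma>0$, we have $d\mu_\Sigma=\cosh\sigma\sinh\sigma\,d\sigma\,dk$,
where $dk$ has total mass $8\pi^2$. As $|\omega|^2=\cosh2\sigma$, the
image of $\mu_\Sigma$ under $|\omega|^2$ is $2\pi^2$ times Lebesgue
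measure on $[1,\infty)$. Moreover
$$
\cos t=|\cosh\theta|^2-|\sinh\theta|^2|\omega|^2,
$$
which equals $\cos(2\im\theta)$ for $|\omega|=1$. So $\theta$ ranges
over the strip $S=\{|\im\theta|<c\pi/4\}$. For fixed $\theta$, the
variable $\omega$ ranges over a connected neighborhood of the real
sphere in $\Sigma$.

After averaging, we may assume that $f$ is $SO(3)$-invariant. For fixed
$\theta$ it is then constant on the real sphere, hence independent of
$\omega$. Thus $f=F(\theta)$ with $F$ holomorphic on $S$, and
$$
I=\pi^2\int_SF(\theta)\,
\overline{\Big(\frac{c\sinh(\theta/c)}
{\sinh\theta\,\cosh^{s+4}(\theta/c)}\Big)}\,|\sinh\theta|^2
\int_{2|\im\theta|}^{c\pi/2}h\rho^s\sin t\,dt\;dm(\theta).
$$
Since $h\rho^s\sin t=c\sin(t/c)\cos^s(t/c)$, the inner integral equals
$\frac{c^2}{s+1}\cos^{s+1}(2\im\theta/c)$. The map
$\zeta=\tanh(\theta/c)$ takes $S$ onto the unit disc, with
$$
\cos(2\im\theta/c)=|\cosh(\theta/c)|^2(1-|\zeta|^2),\qquad
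dm(\theta)=c^2|\cosh(\theta/c)|^4dm(\zeta).
$$
Put $g(\zeta)=F(\theta)\sinh\theta\,\cosh^{s+3}(\theta/c)$. This
function is holomorphic on the disc, and $g'(0)=cf(o)$. We obtain
$$
I=\frac{\pi^2c^5}{s+1}\int_{|\zeta|<1}g(\zeta)\,\bar\zeta\,
(1-|\zeta|^2)^{s+1}dm(\zeta)
=\frac{\pi^3c^6f(o)}{(s+1)(s+2)(s+3)},
$$
which is again the required value.
\end{proof}

For $\gamma\in\Gamma$ put
$\varphi_\gamma(p,q)=j(\gamma,p)^{-1}\varphi(\gamma p,q)$.

\begin{theo+}\label{3.2}
The reproducing kernel of the space of holomorphic sections of $E$ over
$\Omega_m$ that are square integrable with respect to $d\mu\,dm(v)$ is
given, for $p,q\in\tO$, by
\begin{equation}\label{BK}
K(p,v;q,v')=\frac{C_0\,N!}{\pi^m}\sum_{\gamma\in\Gamma}
\frac{\varphi_\gamma(p,q)}
{\big(\rho(\gamma p,q)-v\cdot\bar v'\big)^{N+1}} .
\end{equation}
On the diagonal its norm is
\begin{equation}\label{BD}
K(p,v;p,v)\,h(p)=\frac{C_0\,N!}{\pi^m}\,
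\frac{\varphi(p,p)h(p)}{R(p,v)^{N+1}}+A_0(p,v),
\end{equation}
where $\varphi(p,p)h(p)$ and $A_0$ are real-analytic near
$\overline{\Omega}_m$. In particular the kernel has no log term.
\end{theo+}

\begin{proof}
Consider first the Poincar\'e series
$$
K^\Gamma_s(p,q)=\sum_{\gamma\in\Gamma}j(\gamma,p)^{-1}K_s(\gamma p,q).
$$
By Lemma~\ref{L2}(i), $\rho(p,q)\ne0$ when $q\in\tO$ and $p$ is in the
closure of $\tO$. By Lemma~\ref{L2}(ii) and (\ref{2.6}), the series of
pointwise norms therefore converges, and its sum is bounded uniformly in
$p$ and locally uniformly in $q$. So $K_s^\Gamma(\cdot,q)$ is a bounded
holomorphic section of $E$ over $\Omega$, and it depends
antiholomorphically on $q$.

Let $f$ be a holomorphic section of $E$ over $\Omega$ that is square
integrable with respect to the finite measure $\rho^sd\mu$. The inner
product of $f$ with $K_s^\Gamma(\cdot,q)$ unfolds to the integral in
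(\ref{MV}), and that integral converges absolutely. By Lemma~\ref{3.1},
the inner product equals $f(q)$ for $q\in H$. Both quantities are
holomorphic in $q$, and $H$ is a maximal totally real submanifold of the
connected manifold $\tO$. Hence they agree for all $q$. Thus
$K_s^\Gamma$ is the reproducing kernel on $\Omega$ for the measure
$\rho^sd\mu$. For $s=0$ this is (\ref{BK}) with $m=0$.

For $m\ge1$ we use the Forelli--Rudin construction \cite{Lig},
\cite{BFS}. A holomorphic section over $\Omega_m$ has an orthogonal
expansion $\sum_\alpha f_\alpha(p)v^\alpha$, and
$$
\int_{|v|^2<\rho}|v^\alpha|^2dm(v)
=\frac{\pi^m\alpha!}{(|\alpha|+m)!}\,\rho^{|\alpha|+m}.
$$
Consequently
\begin{align*}
K&=\sum_{l=0}^\infty\frac{(l+m)!}{\pi^m\,l!}\,
(v\cdot\bar v')^l\,K^\Gamma_{l+m}(p,q)\\
&=\frac{C_0}{\pi^m}\sum_{l=0}^\infty\sum_{\gamma\in\Gamma}
\frac{(l+N)!}{l!}\,
\frac{(v\cdot\bar v')^l\,\varphi_\gamma(p,q)}{\rho(\gamma p,q)^{l+N+1}} .
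\end{align*}
By Lemma~\ref{L2}(i),
$|v\cdot\bar v'|<\sqrt{\rho(p)\rho(q)}\le|\rho(\gamma p,q)|$ for all
$\gamma$. The double series thus converges absolutely, and summing over
$l$ gives (\ref{BK}).

The first term in (\ref{BD}) comes from $\gamma=1$. Let $(p,v)$ be a
lift of a point of $\overline\Omega_m$. Since $\Gamma$ acts freely on
$H$, Lemma~\ref{L2}(i) shows that
$|\rho(\gamma p,p)|>\rho(p)\ge|v|^2$ for $\gamma\ne1$. So every other
term of (\ref{BK}) is sesqui-holomorphic near $(p,v;p,v)$. By
Lemma~\ref{L2}(ii) and (\ref{2.6}), all but finitely many of these terms
are defined on one fixed neighborhood, and their sum converges uniformly
there. Hence $A_0$ is real-analytic.
\end{proof}

In the complex case $\varphi(p,p)h(p)=2^{1-n}(1+\rho)^{n-1}$. On the
tube $\Omega$ itself, the singular part of the kernel is then a
polynomial in $1/\rho$ with constant coefficients:
$$
K(p,p)h(p)=\frac{2^{n+1}(2n)!}{\pi^{2n}}
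\sum_{l=0}^{n-1}\binom{n-1}{l}\rho^{\,l-2n-1}+A_0 .
$$

We turn to the CR structure of the boundary. The two limiting cases that
we have excluded, $n=1$ and $c=1$, give quotients of $\BB^2$ and $\BB^3$
with spherical boundary and $h=1$; compare \cite{BS}. The remaining
cases behave differently.

\begin{theo+}\label{3.3}
For $n\ge2$ in the complex case, and for $0<c<1$ in the real case, the
boundary of $\Omega_m$ is not spherical near any of its points.
\end{theo+}

\begin{proof}
Suppose that it is spherical near some point. The boundary is connected
and real-analytic, so its Chern--Moser tensor vanishes identically, and
it is locally biholomorphic to the sphere everywhere \cite{CM}. Apply
this at a point with $v=0$. The rotations $v\mapsto e^{i\vartheta}v$
become local automorphisms of the sphere, and by \cite{Ale} they extend
to automorphisms of the ball. They form a compact group, which is
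conjugate to a subgroup of $U(N)$. Their fixed set is therefore a
subsphere. This shows that $\partial\Omega$ is spherical, so we may
assume that $m=0$.

A local biholomorphism $\Psi$ taking a piece of $\partial\tO$ into
$\partial\BB^\nu$ now embeds the Lie algebra $\mathfrak g$ of $G$ into
$\mathfrak{su}(\nu,1)$. By the Karpelevich--Mostow theorem \cite{Mos},
the corresponding subgroup has a totally geodesic orbit in $\BB^\nu$
that is homothetic to $H$. Up to automorphisms, the totally geodesic
submanifolds of $\BB^\nu$ are the balls $\BB^\nu\cap\RR^k$ and
$\BB^\nu\cap\CC^k$ \cite{CG}.

In the complex case $H$ does not have constant curvature, so the orbit
is $\BB^{2n}\cap\CC^n$. Since $\mathfrak g$ is simple and noncompact,
its image is the standard $\mathfrak{su}(n,1)$, acting on the first
summand of $\CC^{n,1}\oplus\CC^n$. The orbits of this algebra on the
sphere have real dimension at most $2n+1$. On the other hand, $G$ is
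transitive on $\partial\tO=\{\cosh^2d(z,\bar\xi)=2\}$, which has
dimension $4n-1>2n+1$. This is a contradiction.

In the real case the orbit is $\BB^3\cap\RR^3$. Every automorphism of
$\mathfrak{so}(3,1)$ is induced by an element of $O(3,1)$. After
composing $\Psi$ with an automorphism of the ball, we may thus assume
that the embedding is the standard one, where the sphere is viewed as
$\{[y,\bar y]=0\}\subset\CC P^3$. By homogeneity we may also assume that
$\Psi$ is defined at $x=(\cos\tau,i\sin\tau,0,0)$, where $\tau=c\pi/4$.
The map $\Psi$ intertwines the holomorphic vector fields
$$
V_0=x_0\partial_2+x_2\partial_0,\qquad
V_1=x_1\partial_2-x_2\partial_1,\qquad
V_2=x_2\partial_3-x_3\partial_2
$$
with the fields they induce on $\CC P^3$. Since $V_2$ vanishes at $x$,
the point $\Psi(x)$ is a zero of $V_2$ on the sphere. It is therefore of
the form $(y_0:y_1:0:0)$ with $|y_0|=|y_1|$. At $x$ we have
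$V_1=i\tan\tau\,V_0\ne0$, while at $\Psi(x)$ we have
$V_1=(y_1/y_0)V_0$. Hence $\tan\tau=1$, which contradicts $c<1$.
\end{proof}

We can now deduce the three parts of the Main Theorem.

\begin{coro+}\label{C1}
Let $n\ge2$ and $N\ge2n$, and let $\Gamma$ be a torsion-free cocompact
lattice in $SU(n,1)$. Then $\Omega_{N-2n}$ is a strictly pseudoconvex
domain in a Stein manifold, with the homotopy type of
$\Gamma\backslash\BB^n$ and with nowhere spherical boundary. Its Bergman
kernel with coefficients in the semipositive line bundle $E$ has no log
term.
\end{coro+}

\begin{proof}
Apply Lemma~\ref{L1} and Theorems~\ref{3.2} and~\ref{3.3} in the complex
case.
\end{proof}

\begin{coro+}\label{C2}
Let $N\ge3$ and $\varepsilon>0$. There are a relatively compact strictly
pseudoconvex domain in a Stein manifold of dimension $N$, with
real-analytic and nowhere spherical boundary, and a real-analytic
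function $h$ on its closure with $1-\varepsilon\le h\le1$, such that the
Bergman kernel of $(N,0)$-forms with weight $h$ has no log term.
\end{coro+}

\begin{proof}
Apply the same results in the real case, with $m=N-3$ and
$c\ge1-\varepsilon$, and use (\ref{2.4}).
\end{proof}

Letting $c$ tend to $0$ instead of $1$, we obtain domains in $\CC^N$.

\begin{coro+}\label{C3}
For every $N\ge3$ there are a bounded strictly pseudoconvex domain in
$\CC^N$, with real-analytic and nowhere spherical boundary, and a
positive real-analytic weight on its closure, such that the weighted
Bergman kernel has no log term.
\end{coro+}

\begin{proof}
In the real case $M$ is a compact orientable three-manifold. Every such
manifold has a totally real embedding into $\CC^3$ \cite{For}. By
approximation, the embedding can be chosen real-analytic. It then
extends to a biholomorphism $\Psi$ from a neighborhood of $M$ in $X$
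onto an open subset of $\CC^3$. For small $c$ this neighborhood contains
$\overline\Omega$, and $\Psi\times\mathrm{id}$ maps $\Omega_{N-3}$ onto
a bounded domain in $\CC^N$. The measure $h\,d\mu\,dm(v)$ is carried to
a positive real-analytic multiple of Lebesgue measure. The assertion now
follows from Lemma~\ref{L1} and Theorems~\ref{3.2} and~\ref{3.3}.
\end{proof}

\begin{rema+}
The coefficients cannot be removed by a change of holomorphic frame. In
the complex case the curvature of $E$ has rank $n$. In the real case
$\log h$ is nonconstant and attains its maximum on $M$, so it is not
pluriharmonic. Our formulas therefore do not give the unweighted kernel.
\end{rema+}

\begin{rema+}
In the real case, division by $\sin t$ and $\sinh\theta$ reduces a
radial problem to a flat one. This device is familiar from harmonic
analysis on complex groups, and in particular from Hall's
Segal--Bargmann transform \cite{Hal}. It applies to all the radii
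considered above. In the complex case the computation uses both the
particular radius $u=\frac12$ and the particular exponent $n-1$ in $h$.
\end{rema+}

In all our examples the boundary and the line bundle are both curved.
This suggests the following form of Question~\ref{Q1}.

\begin{ques+}
Let $\Omega$ be a relatively compact strictly pseudoconvex domain in a
Stein manifold, with smooth non-spherical boundary. If its Bergman
kernel with coefficients in a Hermitian line bundle $E$ has no log term,
must $E$ fail to be flat near $\partial\Omega$?
\end{ques+}

\end{document}
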